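\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4,times}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\dx}{\,\mathrm dx}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Gradient bounds and Schauder theory for\\ parabolic $p,q$-problems with degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the spatial gradient of solutions to
\[
\partial_tu-\dive\A(x,t,Du)=0\qquad\text{in }\Omega_T\subset\R^{n+1}.
\]
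The vector field is $p$-monotone with modulus $a(x,t)$ and has $q$-growth with coefficient $b(x,t)$, where $2\le p\le q$, $a^{-1}\in L^\alpha$ and $b\in L^\beta$. It has smoothness of order $s\in(0,1]$ in $x$ and is only measurable in $t$. We prove that bounded energy solutions have a locally bounded gradient if
\[
q<p+s-(n+p)\Big(1-\frac{\alpha}{\alpha+1}\frac{\beta-1}{\beta}\Big),
\]
and we show by examples that this bound on $q$ cannot be increased. For $\alpha=\beta=\infty$ we obtain a Schauder theory for non-uniformly parabolic equations with $s$-H\"older coefficients in the range $q<p+s$, which is optimal up to the endpoint. No variational structure is needed. For $p<n$ the result also enlarges the known range in the elliptic case.
\end{abstract}

\section{Introduction}

This paper concerns the gradient regularity of solutions to
\begin{equation}\label{eq}
\partial_tu-\dive\A(x,t,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
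\end{equation}
with $\Omega\subset\R^n$ open and bounded and $n\ge2$. We assume that $\A$ is a Carath\'eodory vector field with
\begin{align}
\langle\A(x,t,\xi)-\A(x,t,\eta),\xi-\eta\rangle&\ge a(x,t)|\xi-\eta|^p,\label{mon}\\
|\A(x,t,\xi)|&\le b(x,t)(1+|\xi|)^{q-1},\label{gro}\\
|\A(x,t,\xi)-\A(y,t,\xi)|&\le\big(b(x,t)+b(y,t)\big)|x-y|^s(1+|\xi|)^{q-1}\label{hol}
\end{align}
for all $\xi,\eta\in\R^n$ and all $(x,t),(y,t)$ outside a fixed null set. Here $2\le p\le q$ and $0<s\le1$, and the nonnegative functions $a,b$ satisfy
\begin{equation}\label{ab}
a^{-1}\in L^\alpha(\Omega_T),\qquad b\in L^\beta(\Omega_T),\qquad\alpha,\beta\in(1,\infty].
\end{equation}
For $\beta=\infty$, condition \eqref{hol} is H\"older continuity in $x$. For $s=1$, it is the pointwise form of a Sobolev condition. A typical example is
\[
\partial_tu-\dive\big(c_0(x,t)|Du|^{p-2}Du\big)-\sum_{i=1}^n\partial_i\big(c_i(x,t)|\partial_iu|^{q-2}\partial_iu\big)=0,\qquad c_i\ge0 .
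\]
For $q>p$, the ratio of the extreme eigenvalues of $D_\xi\A(x,t,\xi)$ is in general unbounded in $\xi$, even at a fixed point $(x,t)$.

In the elliptic case, the study of degenerate coefficients goes back to Trudinger \cite{Tru}, see also \cite{BS}, and that of $p,q$-growth to Marcellini \cite{Mar}. For the combination of the two, local boundedness was proved in \cite{CMM}, and Lipschitz regularity for Sobolev coefficients in \cite{CMMP}.

Coefficients that are merely H\"older continuous are harder to treat. The equation cannot be differentiated, and the usual freezing argument needs a bounded ellipticity ratio. This long-standing problem was solved by De Filippis and Mingione \cite{DFM1}, under a bound on $q/p-1$ of order $(s/n)^2$. In \cite{DFM2} they reached the range $q/p<1+s/n$ for minimizers. For double phase functionals, whose ellipticity ratio is bounded at each point, bounded minimizers are regular if $q\le p+s$ \cite{CM}. Counterexamples for larger gaps are given in \cite{ELM,BDS}.

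In the parabolic case, Schauder estimates are known for equations of $p$-Laplace type \cite{Mis} and for Orlicz growth \cite{Ant}. Under $p,q$-growth, gradient bounds have been obtained when $\A$ is differentiable with respect to $x$ \cite{BDM,DF,SS}. For H\"older coefficients there are existence results \cite{Sin} and, for double phase equations, higher integrability of $Du$ \cite{KKM} and H\"older continuity of $u$ \cite{KMS}. We are not aware of a parabolic counterpart of \cite{DFM1,DFM2} in any range $p<q$. Degenerate coefficients were recently considered by Giannetti, Passarelli di Napoli and Scheven \cite{GPS}. With the notation
\[
p_\alpha:=\frac{p\alpha}{\alpha+1},\qquad q_\beta:=\frac{q\beta}{\beta-1},\qquad
\Theta:=\frac{\alpha}{\alpha+1}\frac{\beta-1}{\beta},
\]
they proved local boundedness of solutions in $L^{q_\beta}(0,T;W^{1,q_\beta}(\Omega))$ for $q<\Theta p+\frac2{n+2}$.

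We determine the threshold for boundedness of the gradient. Our assumption on the exponents is
\begin{equation}\label{gap}
2\le p\le q<q_*:=p+s-(n+p)(1-\Theta)=\Theta p+s-n(1-\Theta).
\end{equation}
For $\alpha=\beta=\infty$ it reads $q<p+s$. The results are stated in the next three subsections.

\subsection{Local bounds for the gradient}

Throughout the paper we write $F:=\A(x,t,Du)$.

\begin{defn}\label{def}
(i) A \emph{weak solution} is a function $u\in L^{q_\beta}(0,T;W^{1,q_\beta}(\Omega))\cap L^\infty(0,T;L^2(\Omega))$ that satisfies \eqref{eq} in the sense of distributions.

(ii) A \emph{bounded energy solution} is a function $u\in L^\infty_\loc(\Omega_T)$ with $Du\in L^{p_\alpha}_\loc$ and $F,\ \langle F,Du\rangle\in L^1_\loc$ that satisfies \eqref{eq} and
\begin{equation}\label{ei}
\partial_t\big(\tfrac12u^2\big)-\dive(uF)+\langle F,Du\rangle\le0
\end{equation}
in the sense of distributions.
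\end{defn}

Every locally bounded weak solution is a bounded energy solution, by Lemma~\ref{chain}. Class (ii) asks only for the integrability that the energy estimate provides. If $\A=D_\xi f$ with $f$ even in $\xi$, then \eqref{ei} follows from the other requirements under \eqref{gap}, see Lemma~\ref{even}.

\begin{thm}\label{main}
Assume \eqref{mon}--\eqref{gap}.
\begin{enumerate}
\item[\rm(i)] Every bounded energy solution satisfies $Du\in L^\infty_\loc(\Omega_T)$. For each cylinder $Q_R=B_R(x_o)\times(t_o-R,t_o)\Subset\Omega_T$ with $R\le1$ we have
\[
\|Du\|_{L^\infty(Q_{R/2})}\le C,
\]
where $C$ depends only on $n,p,q,s,\alpha,\beta,R$ and on upper bounds for $\|a^{-1}\|_{L^\alpha(Q_R)}$, $\|b\|_{L^\beta(Q_R)}$ and $\|u\|_{L^\infty(Q_R)}$.
\item[\rm(ii)] If in addition
\begin{equation}\label{gap2}
q\le\Theta p+\tfrac2n(\Theta p-1),
\end{equation}
then every weak solution is locally bounded, and so {\rm(i)} applies to it.
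\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{gap2} follows from \eqref{gap} if $n=2$, and also if $\Theta=1$ and $ns\le2(p-1)$. The gap condition of \cite{GPS} forces $1-\Theta<\frac1{n+2}$ and $\Theta p-1>\frac n{n+2}$. For $s=1$ it therefore implies both \eqref{gap} and \eqref{gap2}.
\end{rem}

The proof uses neither comparison problems nor an upper bound for $D_\xi\A$. Let $D_hu$ be the difference quotient in a direction $e$. Then
\begin{equation}\label{key}
D_hu(x,t)+D_hu(x+he,t)=2D_{2h}u(x,t).
\end{equation}
Hence, if $D_{2h}u\le k$, the function $(D_hu-k)_+$ vanishes at one of any two points $x$ and $x+he$. It therefore obeys a Poincar\'e inequality with constant $h$ on a domain of unit size. This compensates for the singular factor $h^{s-1}$ in the equation for $D_hu$, and a De Giorgi iteration gives
\[
\sup D_hu\le\sup D_{2h}u+h^\kappa\qquad\text{for some }\kappa>0,
\]
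on a slightly smaller cylinder. The gradient bound follows by summing over dyadic values of $h$. This is the main new idea of the paper. It can be seen as an integral counterpart of the use of concave moduli of continuity in the method of Ishii and Lions \cite{IL}.

The iteration requires $Du\in L^r_\loc$ for a large $r$. To obtain this, we test with powers of difference quotients, as Brasco, Lindgren and Schikorra \cite{BLS} did for the fractional $p$-Laplacian, and we interpolate with the bound for $u$, as in \cite{CKP}. The passage from energy solutions to $Du\in L^{q_\beta}_\loc$ combines monotonicity with commutators of the type used in \cite{CET}.

\subsection{Schauder theory and existence}

For H\"older continuity of $Du$ we assume that the equation is uniformly parabolic on bounded sets of gradients. That is, for every $M$ there is $L_M$ such that, for $|\xi|,|\eta|\le M$,
\begin{equation}\label{unif}
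\begin{aligned}
|\A(x,t,\xi)-\A(x,t,\eta)|&\le L_M|\xi-\eta|,\\
\langle\A(x,t,\xi)-\A(x,t,\eta),\xi-\eta\rangle&\ge L_M^{-1}|\xi-\eta|^2 .
\end{aligned}
\end{equation}
The growth of $L_M$ is not restricted.

\begin{thm}\label{schauder}
Assume \eqref{mon}--\eqref{ab} with $\alpha=\beta=\infty$, as well as \eqref{unif} and $q<p+s$. Then the gradient of every bounded energy solution is locally H\"older continuous in $\Omega_T$.
\end{thm}

Both theorems apply to time-independent solutions of elliptic equations. They also cover minimizers, with no assumption on the Lavrentiev gap.

\begin{cor}\label{minim}
Let $f:\Omega\times\R^n\to[0,\infty)$ be measurable in $x$ and of class $C^1$ in $\xi$, with $f(x,0)=0$. Suppose that $D_\xi f$ satisfies \eqref{mon}--\eqref{hol} with positive constants $a,b$ and $2\le p\le q<p+s$. Then every locally bounded local minimizer $u\in W^{1,1}_\loc(\Omega)$ of $\int f(x,Du)\dx$ is locally Lipschitz. Under \eqref{unif}, its gradient is locally H\"older continuous.
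\end{cor}

For $p<n$ this range is larger than the range $q<p+sp/n$ of \cite{DFM2}. For $p>n$ the elliptic range of \cite{DFM2} is the larger one, but it does not carry over to parabolic equations, by Theorem~\ref{sharp} below.

The estimate in Theorem~\ref{main} involves no norm of $Du$. This leads to an existence result in the whole range \eqref{gap}.

\begin{thm}\label{exist}
Assume \eqref{mon}--\eqref{gap} and $\A(x,t,0)=0$, and let $g$ be Lipschitz on $\overline{\Omega_T}$. Then \eqref{eq} has a bounded energy solution
\[
u\in\big(g+L^{p_\alpha}(0,T;W^{1,p_\alpha}_0(\Omega))\big)\cap C_w([0,T];L^2(\Omega))
\]
with $u(\cdot,0)=g(\cdot,0)$ and $Du\in L^\infty_\loc(\Omega_T)$. Here $C_w$ denotes weak continuity.
\end{thm}

\subsection{Optimality of the gap}

\begin{thm}\label{sharp}
Let $n\ge2$, $p\ge2$, $s\in(0,1]$, $\alpha,\beta\in(1,\infty]$ and $q>\max\{p,q_*\}$. On $B_1\times(-1,1)$ there are a vector field $\A=D_\xi f$ satisfying \eqref{mon}--\eqref{ab}, with $f$ even and of class $C^2$ in $\xi$, and a continuous bounded energy solution $u$ whose gradient is unbounded in every neighbourhood of the origin. If $\alpha=\beta=\infty$, one can arrange in addition that \eqref{unif} holds and that $u$ is a weak solution.
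\end{thm}

As in the elliptic examples of \cite{ELM}, the coefficient of the $q$-growth term vanishes at the singularity. Our singularity is a single point of space-time, and so no relation between $p$ and $n$ is needed. We do not decide the borderline case $q=q_*$.

\section{Preliminaries}

\subsection{Notation}

We write $z=(x,t)$ and $Q_\varrho=B_\varrho(x_o)\times(t_o-\varrho,t_o)$, and we fix $Q_R\Subset\Omega_T$ with $R\le1$. The quantities listed in Theorem~\ref{main}\,(i) are called the \emph{data}. A \emph{cut-off function for} $(Q_{\varrho-\delta},Q_\varrho)$ is a smooth $\zeta$ with values in $[0,1]$ that equals $1$ on $Q_{\varrho-\delta}$, vanishes near the parabolic boundary of $Q_\varrho$, and satisfies $|D\zeta|+|\partial_t\zeta|\le c/\delta$. Suprema are essential suprema, and a prime on an exponent denotes its H\"older conjugate.

Put $\vartheta:=\frac\alpha{\alpha+1}$, so that $p_\alpha=\vartheta p$, $q_\beta=q\beta'$ and $\Theta=\vartheta/\beta'$. From \eqref{gap} we get
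\begin{equation}\label{conseq}
\Theta(n+p)>n+1,\qquad q<\Theta(p+s)\le\Theta p+s,\qquad\gamma:=s-(n+2)(1-\Theta)>0 .
\end{equation}
In particular, $1\le q-1<\Theta p$ and
\begin{equation}\label{sigma0}
\sigma_0:=\frac1\Theta-1\in\Big[0,\frac pn\Big),\qquad\vartheta(1+\sigma_0)=\beta',\qquad\vartheta\sigma_0=\beta'(1-\Theta).
\end{equation}
H\"older's inequality gives
\begin{equation}\label{weight}
\|g\|_{L^{p_\alpha}}^p\le\|a^{-1}\|_{L^\alpha}\int a|g|^p\dz .
\end{equation}
The function $-u$ solves the equation with the vector field $-\A(x,t,-\xi)$, which satisfies the same assumptions. Since \eqref{gap} is strict, we may decrease $s$ slightly and multiply $b$ by a constant. In the proofs of the positive results we therefore assume $s<1$.

\subsection{Difference quotients and the chain rule}

For a unit vector $e$ and $h>0$ let $g^h(x,t)=g(x+he,t)$, $\tau_hg=g^h-g$ and $D_hg=\tau_hg/h$. Identity \eqref{key} can be written as
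\begin{equation}\label{tele}
D_hu-D_{2h}u=-\tfrac12\tau_hD_hu .
\end{equation}

\begin{lem}\label{chain}
Let $1<r<\infty$, $v,Dv\in L^r_\loc$, $G\in L^{r'}_\loc$ and $\partial_tv=\dive G$. Let $\Phi(v)=v^2$, or $\Phi(v)=(v-k)_+^{m+2}$ with $m\ge0$. If $v$ is locally bounded, or if $r\ge2$ and $m=0$, then
\[
\partial_t\Phi(v)-\dive\big(\Phi'(v)G\big)+\Phi''(v)\langle G,Dv\rangle=0
\]
in the sense of distributions.
\end{lem}

\begin{proof}
The identity holds for the space-time mollifications $v_\eps$ and $G_\eps$. It passes to the limit, because $\Phi(v_\eps)$ converges in $L^1_\loc$, $\Phi'(v_\eps)$ and its gradient converge in $L^r_\loc$, and $G_\eps$ converges in $L^{r'}_\loc$.
\end{proof}

By \eqref{gro}, $Du\in L^{q_\beta}$ implies $F\in L^{q_\beta'}$. In this case the lemma applies with $r=q_\beta$.

\subsection{Two iteration lemmas}

We use \cite[Lemmas 6.1 and 7.1]{Giu} in the following form.

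\begin{lem}\label{absorb}
Let $\phi\ge0$ be bounded on $[r_1,r_2]$, and let $K,N>0$. If $\phi(\varrho_1)\le\frac12\phi(\varrho_2)+K(\varrho_2-\varrho_1)^{-N}$ whenever $r_1\le\varrho_1<\varrho_2\le r_2$, then $\phi(r_1)\le c(N)K(r_2-r_1)^{-N}$.
\end{lem}

\begin{lem}\label{geom}
Let $0\le Y_{i+1}\le K\Lambda^iY_i^{1+\eps}$ with $K,\eps>0$ and $\Lambda>1$. If $0\le Y_0\le K^{-1/\eps}\Lambda^{-1/\eps^2}$, then $Y_i\to0$.
\end{lem}

\subsection{An interpolation inequality for differences}

Let $\mu\ge1$, let $I$ be an interval, and let $W\in L^\infty(I;L^\mu(B_R))\cap L^{p_\alpha}(I;W_0^{1,p_\alpha}(B_R))$ be extended by zero to $\R^n\times I$. By \cite[Chapter I, Proposition 3.1]{DB},
\begin{equation}\label{sob}
\int|W|^{p_\alpha\frac{n+\mu}n}\dz\le c(n,p_\alpha,\mu)\Big(\sup_{t\in I}\int|W|^\mu\dx\Big)^{\frac{p_\alpha}n}\int|DW|^{p_\alpha}\dz .
\end{equation}

\begin{lem}\label{interp}
If $h^2\sup_t\int|W|^\mu\dx+h^p\|DW\|_{L^{p_\alpha}}^p\le E$, then for $0\le\sigma\le p/n$,
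\[
\int_{\R^n\times I}|\tau_hW|^{\vartheta(p+\sigma\mu)}\dz\le c\,h^{-\vartheta\sigma(n+2)}E^{\vartheta(1+\sigma)} .
\]
\end{lem}

\begin{proof}
For $\sigma=0$ this follows from $\|\tau_hW\|_{L^{p_\alpha}}\le h\|DW\|_{L^{p_\alpha}}$. For $\sigma=p/n$ it follows from $|\tau_hW|\le|W|+|W^h|$ and \eqref{sob}. All exponents are affine in $\sigma$, so H\"older's inequality gives the remaining cases.
\end{proof}

\section{Local boundedness of the gradient}\label{sec:grad}

In this section we assume \eqref{mon}--\eqref{gap}, and $u$ is a distributional solution in $Q_R$ with $u\in L^\infty(Q_R)$ and $Du\in L^{q_\beta}(Q_R)$. Constants $C$ depend only on the data and on the parameters indicated. The growth condition \eqref{gro} is used here only for $\xi=Du(x,t)$.

\subsection{A Caccioppoli type inequality for difference quotients}

\begin{lem}\label{cacc}
Let $0<\delta<\varrho<\varrho+h\le R$ and $k,m\ge0$, and let $\zeta$ be a cut-off function for $(Q_{\varrho-\delta},Q_\varrho)$. Put
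\[
w=(D_hu-k)_+,\qquad W=w^{1+\frac mp}\zeta,\qquad H=1+|Du|+|Du^h|+w,\qquad\mu=\frac{p(m+2)}{m+p},
\]
and
\[
E=h^s\Big(1+\frac{h^{1-s}}\delta\Big)^p\,\big\|H^{m+q}\big\|_{L^{\beta'}(Q_\varrho\cap\{w>0\})} .
\]
Then, for $0\le\sigma\le p/n$,
\begin{equation}\label{caccineq}
\int_{\R^n\times(t_o-\varrho,t_o)}|\tau_hW|^{\vartheta(p+\sigma\mu)}\dz\le C(m)\,h^{-\vartheta\sigma(n+2)}E^{\vartheta(1+\sigma)} .
\end{equation}
\end{lem}

\begin{proof}
The bounded function $v=D_hu$ satisfies $\partial_tv=\dive G$ with $G=D_hF$. Split
\begin{equation}\label{split}
hG=\big[\A(x,t,Du^h)-\A(x,t,Du)\big]+\big[\A(x+he,t,Du^h)-\A(x,t,Du^h)\big].
\end{equation}
Since $hDv=Du^h-Du$, assumptions \eqref{mon}--\eqref{hol} give, with $B=b+b^h$,
\[
h^2\langle G,Dv\rangle\ge h^pa|Dv|^p-h^sBH^q,\qquad h|G|\le BH^{q-1}.
\]
We apply Lemma~\ref{chain} with $\Phi(v)=w^{m+2}$ and test with $h^2\zeta^2$ up to almost every time. This yields
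\begin{align*}
h^2\sup_t\int w^{m+2}\zeta^2\dx&+h^p\int a\,w^m|Dw|^p\zeta^2\dz\\
&\le C\int_{Q_\varrho\cap\{w>0\}}\Big(h^sBH^qw^m+\frac h\delta BH^{q-1}w^{m+1}+\frac{h^2}\delta w^{m+2}\Big)\dz\le CE .
\end{align*}
In the last step we used $H\ge\max\{1,w\}$ and H\"older's inequality. Since $\mu\ge2$, we have $W^\mu\le w^{m+2}\zeta^2$. Moreover, by \eqref{weight} and $p_\alpha\le p$,
\[
h^p\|DW\|_{L^{p_\alpha}}^p\le Ch^p\int a\,w^m|Dw|^p\zeta^2\dz+C\Big(\frac h\delta\Big)^p\int_{Q_\varrho}w^{m+p}\dz\le CE .
\]
The claim now follows from Lemma~\ref{interp}.
\end{proof}

\subsection{Higher integrability}

\begin{prop}\label{Lr}
For every $r<\infty$ we have $\|Du\|_{L^r(Q_{3R/4})}\le C(r)$.
\end{prop}

\begin{proof}
Put $\eps=\frac12\beta'(q_*-q)>0$. Let $r=(m+q)\beta'$ with $m\ge0$, let $\frac R2\le\varrho_1<\varrho_2\le R$, and suppose that
\[
J:=\int_{Q_{\varrho_2}}(1+|Du|)^r\dz<\infty .
\]
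We use Lemma~\ref{cacc} with $\delta=\frac13(\varrho_2-\varrho_1)$, $\varrho=\varrho_2-\delta$, $h\le\delta$, $k=0$ and $\sigma=\sigma_0$. Since $\|D_hu\|_{L^r(Q_\varrho)}\le\|Du\|_{L^r(Q_{\varrho_2})}$, we have $E\le Ch^s\delta^{-p}J^{1/\beta'}$. On $Q_{\varrho_1}$ we have $\zeta=\zeta^h=1$, and so $|\tau_hw|^{1+m/p}\le|\tau_hW|$ there. We apply \eqref{caccineq} to $u$ and to $-u$ and use \eqref{sigma0}. The result is
\[
\int_{Q_{\varrho_1}}|\tau_hD_hu|^{r_0}\dz\le C\delta^{-p\beta'}h^{\beta'\gamma}J,
\]
where
\[
r_0=\vartheta\big(m+p+\sigma_0(m+2)\big)=\beta'\big(m+\Theta p+2(1-\Theta)\big)\le r .
\]
By the definitions of $\gamma$ and $q_*$, we have $r_0+\beta'\gamma=\beta'(m+q_*)=r+2\eps$. Since $|\tau_hD_hu|\le4\|u\|_{L^\infty}/h$, it follows that
\[
\int_{Q_{\varrho_1}}|\tau_hD_hu|^{r+\eps}\dz\le C\delta^{-p\beta'}h^\eps J .
\]
Take $h=2^{-j}\delta$ for $j\ge1$. By \eqref{tele}, these difference quotients form a Cauchy sequence in $L^{r+\eps}(Q_{\varrho_1})$, and their limit is $\partial_eu$. We sum the norms and use $|D_\delta u|\le C/\delta$. As $e$ is arbitrary, we obtain
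\begin{equation}\label{gain}
\int_{Q_{\varrho_1}}(1+|Du|)^{r+\eps}\dz\le C\delta^{-r-\eps}+C\delta^{-p\beta'}\int_{Q_{\varrho_2}}(1+|Du|)^r\dz .
\end{equation}

The gain $\eps$ does not depend on $r$. Starting from $r=q_\beta$, we conclude that $Du\in L^r(Q_{7R/8})$ for all $r<\infty$. Hence $\phi(\varrho)=\int_{Q_\varrho}(1+|Du|)^{r+\eps}\dz$ is bounded on $[\frac{3R}4,\frac{7R}8]$. By Young's inequality, \eqref{gain} gives $\phi(\varrho_1)\le\frac12\phi(\varrho_2)+C\delta^{-N}$, where $C$ and $N$ depend only on the data and $r$. Lemma~\ref{absorb} completes the proof.
\end{proof}

\subsection{A sup-estimate by induction on scales}

\begin{lem}\label{step}
There are $\kappa>0$ and $h_0\in(0,R/16]$, depending only on the data, with the following property. Let $0<h\le h_0$, $k\ge0$ and $\frac R2\le\varrho\le\frac{5R}8-h^{1-s}$. Then
\[
D_{2h}u\le k\ \text{ a.e. in }Q_{\varrho+h^{1-s}}\qquad\Longrightarrow\qquad D_hu\le k+h^\kappa\ \text{ a.e. in }Q_\varrho .
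\]
\end{lem}

\begin{proof}
We first fix the exponents. By \eqref{sigma0}, the number
\[
2\gamma_1:=\vartheta\big(s(1+\sigma)-\sigma(n+2)\big)
\]
equals $\beta'\gamma>0$ for $\sigma=\sigma_0$. Fix $\sigma\in(\sigma_0,p/n]$ for which $\gamma_1$ is still positive. Since $\vartheta(1+\sigma)>\beta'$, we can then fix $r$ so large that
\[
1+\eps:=\vartheta(1+\sigma)\Big(\frac1{\beta'}-\frac qr\Big)>1 .
\]
Finally, let $\kappa=\gamma_1/(\vartheta(p+2\sigma))$.

For $i\ge0$ put
\[
\varrho_i=\varrho+2^{-i}h^{1-s},\qquad k_i=k+(1-2^{-i})h^\kappa,\qquad Y_i=\big|Q_{\varrho_i}\cap\{D_hu>k_i\}\big| .
\]
We apply Lemma~\ref{cacc} with $m=0$, with the level $k_i$, and with a cut-off function $\zeta$ for $(Q_{\varrho_{i+1}},Q_{\varrho_i})$. Then $\mu=2$ and $W=(D_hu-k_i)_+\zeta$. Proposition~\ref{Lr} gives $\|H\|_{L^r(Q_{5R/8})}\le C$, and hence
\[
E\le C\,2^{ip}h^s\,Y_i^{\frac1{\beta'}-\frac qr}.
\]

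Suppose that $W(x,t)>0$. Then $(x,t)\in Q_{\varrho_0}$ and $D_hu(x,t)>k$. By \eqref{key} and the hypothesis,
\[
D_hu(x+he,t)=2D_{2h}u(x,t)-D_hu(x,t)<k\le k_i ,
\]
so that $W(x+he,t)=0$. This shows that
\[
W\le|\tau_hW|\qquad\text{almost everywhere.}
\]
On $Q_{\varrho_{i+1}}\cap\{D_hu>k_{i+1}\}$ we have $W\ge2^{-i-1}h^\kappa$. Therefore \eqref{caccineq} gives
\[
Y_{i+1}\le C\Lambda^i\,h^{-\kappa\vartheta(p+2\sigma)}\,h^{2\gamma_1}\,Y_i^{1+\eps}=C\Lambda^i\,h^{\gamma_1}\,Y_i^{1+\eps},
\]
where $C$ and $\Lambda>1$ depend only on the data. Choose $h_0\le R/16$ so small that
\[
|Q_R|\le(Ch_0^{\gamma_1})^{-1/\eps}\Lambda^{-1/\eps^2}.
\]
Since $Y_0\le|Q_R|$, Lemma~\ref{geom} yields $Y_i\to0$, which is the claim.
\end{proof}

\begin{prop}\label{lip}
We have $\|Du\|_{L^\infty(Q_{R/2})}\le C$.
\end{prop}

\begin{proof}
Let $h_j=2^{-j}h_0$. After decreasing $h_0$, we may assume that $\sum_{j\ge0}h_j^{1-s}\le R/8$. In $Q_{5R/8}$ we have $D_{2h_0}u\le\|u\|_{L^\infty}/h_0$. We apply Lemma~\ref{step} successively with $h=h_0,h_1,\dots$ and obtain, for every $j$,
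\[
D_{h_j}u\le\frac{\|u\|_{L^\infty}}{h_0}+\sum_{i\ge0}h_i^\kappa\le C\qquad\text{a.e. in }Q_{R/2}.
\]
Letting $j\to\infty$ gives $\partial_eu\le C$ for every unit vector $e$.
\end{proof}

\section{Energy solutions and weak solutions}

We assume \eqref{mon}--\eqref{gap}. The statements of this section are qualitative, and the constants may depend on $u$.

\subsection{Integrability of energy solutions}

\begin{lem}\label{start}
Every bounded energy solution satisfies $Du\in L^{q_\beta}_\loc(\Omega_T)$.
\end{lem}

\begin{proof}
Suppose that $Du\in L^{\lambda\beta'}_\loc$ for some $\lambda\in[\Theta p,q]$. This holds for $\lambda=\Theta p$ by definition. By \eqref{conseq} we have $\lambda>1$ and $0\le q-\lambda<s$.

\emph{Step 1: A commutator inequality.}
Let $g_\eps=g*\phi_\eps$ denote mollification in $x$, with an even kernel $\phi_\eps\ge0$ supported in $B_\eps$. The functions $u_\eps$ and $Du_\eps$ are locally bounded, and $\partial_tu_\eps=\dive F_\eps\in L^1_\loc$. Hence
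\begin{equation}\label{moll}
\partial_t\big(\tfrac12u_\eps^2\big)-\dive(u_\eps F_\eps)+\langle F_\eps,Du_\eps\rangle=0 .
\end{equation}
Write $[g_1,g_2]=(g_1\cdot g_2)_\eps-(g_1)_\eps\cdot(g_2)_\eps$. We mollify \eqref{ei} and subtract \eqref{moll}. For $0\le\varphi\in C_0^\infty(\Omega_T)$ and small $\eps$ this gives
\begin{equation}\label{comm}
\int\varphi\,[F,Du]\dz\le\int\Big(\tfrac12[u,u]\,\partial_t\varphi-\langle[u,F],D\varphi\rangle\Big)\dz .
\end{equation}
We omit the variable $t$ and put $\xi=Du_\eps(y)$. Since $\int\phi_\eps(y-x)(Du(x)-\xi)\dx=0$, monotonicity gives
\begin{align*}
[F,Du](y)&=\int\phi_\eps(y-x)\langle F(x)-\A(y,\xi),Du(x)-\xi\rangle\dx\\
&\ge\int\phi_\eps(y-x)\,a(x)|Du(x)-\xi|^p\dx-\mathcal E_\eps(y),
\end{align*}
where
\[
\mathcal E_\eps(y):=\int\phi_\eps(y-x)\,|\A(x,\xi)-\A(y,\xi)|\,|Du(x)-\xi|\dx .
\]

\emph{Step 2: The error terms.}
Let $\mathrm d\pi=\phi_\eps(y-x)\,\mathrm dx\,\mathrm dy\,\mathrm dt$, restricted to $(y,t)\in\operatorname{spt}\varphi$. Put
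\[
U=\eps^{-1}|u(x)-u_\eps(y)|,\qquad Z=1+|Du(x)|+|\xi|+U .
\]
Uniformly in $\eps$, the function $Z$ is bounded in $L^{\lambda\beta'}(\pi)$, the functions $b(x)$ and $b(y)$ are bounded in $L^\beta(\pi)$, and $a(x)^{-1}$ is bounded in $L^\alpha(\pi)$. Because $u$ is locally bounded, we also have $1+|\xi|+U\le C/\eps$. Thus \eqref{hol} gives
\begin{equation}\label{err}
\int_{\operatorname{spt}\varphi}\mathcal E_\eps\dz\le C\eps^{s+\lambda-q}\int\big(b(x)+b(y)\big)Z^\lambda\,\mathrm d\pi\le C\eps^{s+\lambda-q}.
\end{equation}
Next, $\eps U\le C(\eps U)^{1+\lambda-q}$ and $(\eps U)^2\le C\eps U$. By \eqref{gro}, the right-hand side of \eqref{comm} is therefore at most
\[
C\int\Big((\eps U)^2+b(x)(1+|Du(x)|)^{q-1}\eps U\Big)\mathrm d\pi\le C\eps^{1+\lambda-q}\int(1+b(x))Z^\lambda\,\mathrm d\pi\le C\eps^{s+\lambda-q}.
\]

\emph{Step 3: Gain of integrability.}
We have shown that $\int\varphi(y,t)a(x)|Du(x)-\xi|^p\,\mathrm d\pi\le C\eps^{s+\lambda-q}$. Let $K$ be a compact set with $\varphi=1$ near $K$, and let $V_\eps=(Du_\eps)_\eps$. Inequality \eqref{weight} for the measure $\pi$ and Jensen's inequality in $y$ give
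\[
\int_K|Du-V_\eps|^{p_\alpha}\dz\le C\eps^{\vartheta(s+\lambda-q)} .
\]
Since $|V_\eps|\le C/\eps$, we obtain for $r\ge p_\alpha$
\[
\int_K|V_\eps-V_{2\eps}|^r\dz\le C\eps^{\vartheta(p+s+\lambda-q)-r}.
\]
Summing the norms over dyadic values of $\eps$ shows that $Du\in L^{\lambda_1\beta'}_\loc$ whenever $\Theta p\le\lambda_1<\Theta(p+s+\lambda-q)$. By \eqref{conseq},
\[
\Theta(p+s+\lambda-q)-\lambda\ge\Theta(p+s)-q>0 .
\]
So $\lambda$ increases by a fixed amount in each step, and it reaches $q$ after finitely many steps.
\end{proof}

\begin{lem}\label{even}
Let $\A=D_\xi f$ with $f(x,t,-\xi)=f(x,t,\xi)$. Then \eqref{ei} follows from the other conditions in Definition~\ref{def}\,{\rm(ii)}.
\end{lem}

\begin{proof}
We keep the notation of the previous proof. Note that \eqref{moll} and \eqref{err} did not use \eqref{ei}. By convexity,
\[
f(x,-\xi)\ge f(x,Du)-\langle F,\xi+Du\rangle,\qquad f(x,Du)\ge f(x,\xi)+\langle\A(x,\xi),Du-\xi\rangle .
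\]
Adding these inequalities and averaging in $x$ gives
\[
\langle F_\eps,Du_\eps\rangle+\langle F,Du\rangle_\eps+\mathcal E_\eps\ge0 .
\]
By \eqref{err} with $\lambda=\Theta p$, we have $\mathcal E_\eps\to0$ in $L^1_\loc$. Fatou's lemma therefore yields $\liminf_{\eps\to0}\int\varphi\langle F_\eps,Du_\eps\rangle\dz\ge\int\varphi\langle F,Du\rangle\dz$. Now let $\eps\to0$ in \eqref{moll}.
\end{proof}

\subsection{Local boundedness of weak solutions}

\begin{lem}\label{bdd}
Under \eqref{gap2}, every weak solution is locally bounded.
\end{lem}

\begin{proof}
Let $m_*=p_\alpha\frac{n+2}n$, and define $\ell$ by $\frac1\ell=\frac1{\beta'}-\frac1{p_\alpha}=\frac{\Theta p-1}{p_\alpha}$. We have $m_*>2$ because $\vartheta\ge\Theta>\frac{n+1}{n+2}$. Moreover $p'\le\ell$, and \eqref{gap2} says that $(q-1)\ell\le m_*$. By \eqref{sob}, $u\in L^{m_*}_\loc$. For $k\ge1$ put
\[
k_i=(2-2^{-i})k,\qquad\varrho_i=\tfrac12(1+2^{-i})R,\qquad Y_i=\int_{Q_{\varrho_i}}(u-k_i)_+^{m_*}\dz .
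\]
We take $k$ so large that $Y_0\le1$.

Let $\zeta$ be a cut-off function for $(Q_{\varrho_{i+1}},Q_{\varrho_i})$. Put $P=(q-1)p'$, $w=(u-k_{i+1})_+$ and $W=w\zeta^P$. On $\{W>0\}$ let $\eta=-PwD\zeta/\zeta$ and $X=\zeta^{P/p}(Du-\eta)$, and let $X=0$ elsewhere. On $\{W>0\}$ we have $DW=\zeta^P(Du-\eta)$. Thus $|DW|\le|X|$, and comparing $F$ with $\A(x,t,\eta)$ by means of \eqref{mon} and \eqref{gro} gives
\[
\langle F,DW\rangle\ge a|X|^p-b\,(1+Pw|D\zeta|)^{q-1}|X| .
\]
On $\{w>0\}$ we have $1+w\le2^{i+2}(u-k_i)$. We apply Lemma~\ref{chain} with $\Phi(u)=w^2$ and test with $\zeta^P$. Then \eqref{weight}, H\"older's inequality with the exponents $\beta,\ell,p_\alpha$ and Young's inequality give
\[
\sup_t\int W^2\dx+\|X\|_{L^{p_\alpha}}^p\le C\Lambda^i\big(Y_i^{p'/\ell}+Y_i\big)\le C\Lambda^iY_i^{p'/\ell},
\]
with $C$ and $\Lambda>1$ independent of $i$ and $k$. By \eqref{sob}, after enlarging $C$ and $\Lambda$,
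\[
Y_{i+1}\le C\Lambda^i\,Y_i^{\frac{(\Theta p-1)(n+p)}{(p-1)n}} .
\]
The exponent is larger than $1$ because $\Theta(n+p)>n+1$. Since $Y_0\to0$ as $k\to\infty$, Lemma~\ref{geom} shows that $u\le2k$ in $Q_{R/2}$ for large $k$. The same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Lemma~\ref{start} and Proposition~\ref{lip}. Part (ii) follows from Lemmas~\ref{bdd} and~\ref{chain}.
\end{proof}

\section{H\"older continuity of the gradient}

We use the De Giorgi--Nash theorem in the following form, see \cite[Chapter V, \S1]{LSU}. Let $v$ be a solution of $\partial_tv=\dive G$ in $B_1\times(-1,1)$ with $Dv\in L^2$, $|v|\le M$ and
\[
\langle G,Dv\rangle\ge L^{-1}|Dv|^2-L,\qquad|G|\le L(1+|Dv|).
\]
Then $v$ is H\"older continuous in $B_{1/2}\times(-\frac12,\frac12)$ with respect to the parabolic metric. The exponent $\gamma_0$ and the constant depend only on $n,L$ and $M$.

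\begin{proof}[Proof of Theorem~\ref{schauder}]
Let $K\subset\Omega_T$ be compact. By Theorem~\ref{main}, $|Du|\le M$ in a neighbourhood of $K$. For small $h$ let $v=D_hu$ and $G=D_hF$. Near $K$ we have $|v|\le M$, and \eqref{split}, \eqref{unif} and \eqref{hol} give
\[
\langle G,Dv\rangle\ge\tfrac1{2L_M}|Dv|^2-Ch^{2(s-1)},\qquad|G|\le L_M|Dv|+Ch^{s-1}.
\]
Let $z_o\in K$ and $\varrho=h^{1-s}$. The function $v(x_o+\varrho x,t_o+\varrho^2t)$ satisfies the hypotheses of the De Giorgi--Nash theorem with constants independent of $h$. Hence the oscillation of $D_hu$ on $B_{2h}(x_o)\times(t_o-4h^2,t_o+4h^2)$ is at most $C(h/\varrho)^{\gamma_0}=Ch^{s\gamma_0}$.

In particular, $|\tau_hD_hu|\le Ch^{s\gamma_0}$ on compact sets. Summing \eqref{tele} over the scales $2^{-j}h$ gives $|\partial_eu-D_hu|\le Ch^{s\gamma_0}$ on compact sets. So the oscillation of $\partial_eu$ on the above cylinder is also at most $Ch^{s\gamma_0}$. Since this holds for all small $h$, the claim follows.
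\end{proof}

\begin{proof}[Proof of Corollary~\ref{minim}]
We show that $u$ is a time-independent bounded energy solution. By definition, a local minimizer satisfies $f(x,Du)\in L^1_\loc$. Since $f\ge\frac ap|\xi|^p$, we have $Du\in L^p_\loc$, and so $(1+|Du|)^{q-1}\in L^1_\loc$. Dominated convergence gives $\dive F=0$.

Let $\varphi\in C_0^\infty(\Omega;[0,1])$ and $\Xi=-D(\varphi u)$. By \eqref{gro} and convexity,
\[
f(x,Du+\Xi)\le f(x,(1-\varphi)Du)+C(1+|Du|)^{q-1}\le f(x,Du)+C(1+|Du|)^{q-1}.
\]
For $0<\tau\le1$, the quotients $\tau^{-1}[f(x,Du+\tau\Xi)-f(x,Du)]$ are therefore bounded above by an integrable function. They have nonnegative integrals by minimality, and they decrease to $\langle F,\Xi\rangle$ as $\tau\downarrow0$. Hence
\[
\int\varphi\langle F,Du\rangle\dx\le-\int u\langle F,D\varphi\rangle\dx .
\]
As $\langle F,Du\rangle\ge0$, this proves $\langle F,Du\rangle\in L^1_\loc$ and \eqref{ei}. Theorems~\ref{main} and~\ref{schauder} now apply.
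\end{proof}

\section{Existence of solutions with locally bounded gradient}

\begin{proof}[Proof of Theorem~\ref{exist}]
\emph{Step 1: Regularization.}
As in \cite{GPS}, we add a term of $q_\beta$-growth. For $\eps\in(0,1]$ let $\A_\eps=\A+\eps|\xi|^{q_\beta-2}\xi$. The associated operator is bounded, hemicontinuous, monotone and coercive on $g+L^{q_\beta}(0,T;W_0^{1,q_\beta}(\Omega))$. By \cite[Section III.4]{Sho}, the equation with $\A_\eps$ has a solution $u_\eps$ in this class, with $u_\eps\in C([0,T];L^2(\Omega))$ and $u_\eps(\cdot,0)=g(\cdot,0)$. Put $F_\eps=\A_\eps(x,t,Du_\eps)$.

\emph{Step 2: Uniform bounds.}
Testing with $(\pm u_\eps-\|g\|_{L^\infty})_+$ gives $|u_\eps|\le\|g\|_{L^\infty}$. Testing with $u_\eps-g$ then gives
\[
\int_{\Omega_T}\big(a|Du_\eps|^p+\eps|Du_\eps|^{q_\beta}\big)\dz\le C+C\int_{\Omega_T}\big(b(1+|Du_\eps|)^{q-1}+\eps|Du_\eps|^{q_\beta-1}\big)\dz .
\]
We have $(q-1)\beta'<p_\alpha$ and $q-1<p$. So \eqref{weight} and the inequalities of H\"older and Young yield
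\begin{equation}\label{energy}
\|Du_\eps\|_{L^{p_\alpha}(\Omega_T)}+\eps\int_{\Omega_T}|Du_\eps|^{q_\beta}\dz\le C .
\end{equation}
It follows that $F_\eps$ is bounded in $L^\ell(\Omega_T)$ for some $\ell>1$.

The field $\A_\eps$ satisfies \eqref{mon} and \eqref{hol}. Moreover,
\[
|F_\eps|\le b_\eps(1+|Du_\eps|)^{q-1},\qquad b_\eps:=b+\eps|Du_\eps|^{q_\beta-q}.
\]
The functions $b_\eps$ are bounded in $L^\beta(\Omega_T)$. For $\beta<\infty$ this follows from \eqref{energy} and $(q_\beta-q)\beta=q_\beta$, and for $\beta=\infty$ we have $b_\eps=b+\eps$. Section~\ref{sec:grad} uses \eqref{gro} only along the solution. Proposition~\ref{lip} therefore shows that $Du_\eps$ is bounded in $L^\infty_\loc(\Omega_T)$.

\emph{Step 3: Passage to the limit.}
By the bounds of Step 2 and the Aubin--Lions lemma \cite{Sim}, a subsequence of $u_\eps$ converges in $L^r(\Omega_T)$, for every $r<\infty$, to a bounded function $u\in g+L^{p_\alpha}(0,T;W_0^{1,p_\alpha}(\Omega))$. For $\psi\in C_0^\infty(\Omega)$, the functions $t\mapsto\int u_\eps\psi\dx$ are equicontinuous because $F_\eps$ is bounded in $L^\ell$. Hence $u\in C_w([0,T];L^2(\Omega))$ and $u(\cdot,0)=g(\cdot,0)$.

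Let $v=u_\eps-u_{\eps'}$ and $0\le\varphi\in C_0^\infty(\Omega_T)$. Lemma~\ref{chain}, \eqref{mon} and the local gradient bounds give
\[
\int\varphi\,a|Dv|^p\dz\le C(\eps+\eps')+C\int_{\Omega_T}(1+b)|v|\dz\longrightarrow0
\]
along the subsequence. After passing to a further subsequence, $Du_\eps\to Du$ almost everywhere, and so $F_\eps\to\A(x,t,Du)$ in $L^1_\loc$. Thus $u$ solves \eqref{eq} and $Du\in L^\infty_\loc$. Finally, \eqref{ei} holds by Lemma~\ref{chain}.
\end{proof}

\section{Solutions with unbounded gradient}

\begin{proof}[Proof of Theorem~\ref{sharp}]
\emph{Step 1: Parameters.}
For $\nu\in(0,1)$ and $\omega\ge0$ put
\[
\tilde p=p-\frac\omega{1-\nu},\qquad\kappa=(1-\nu)(q-\tilde p),\qquad d=1+\nu+(1-\nu)(\tilde p-1),
\]
and let $N(x,t)=(|x|^2+|t|^{2/d})^{1/2}$. The function $N^{-\lambda}$ is integrable on $Q:=B_1\times(-1,1)$ if $\lambda<n+d$. We claim that $\nu$ and $\omega$ can be chosen so that
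\begin{equation}\label{param}
\tilde p>1,\qquad N^{-\omega}\in L^\alpha(Q),\qquad N^{\kappa-s}\in L^\beta(Q).
\end{equation}
If $\alpha=\beta=\infty$, we take $\omega=0$ and $\nu=1-\frac s{q-p}$, so that $\kappa=s$. Otherwise let $\omega_*=\frac{n+p}{\alpha+1}$. The assumption $q>q_*$ says that
\begin{equation}\label{param2}
s-\omega-(q-p)<\frac{n+p-\omega}\beta
\end{equation}
for $\omega=\omega_*$. Since $q>p$, this inequality also holds for $\omega=1$. Take $\omega=0$ if $\alpha=\infty$. If $\alpha<\infty$, take $\omega$ slightly below $\min\{1,\omega_*\}$, so that \eqref{param2} holds and $\omega\alpha<n+p-\omega$. As $\nu\to0$, both $\tilde p$ and $d$ tend to $p-\omega>1$, and $\kappa$ tends to $\omega+q-p$. So \eqref{param} holds for small $\nu$.

\emph{Step 2: The solution and its flux.}
Choose $P\in C^\infty(\R^n)$ with $D^2P>0$ and $P(x)=|x|^{1+\nu}$ for $|x|\ge1$. For instance, in $B_1$ one can take a regularized maximum of $|x|^{1+\nu}$ and $\frac12+\frac14|x|^2$. Then $D^2P\ge c(1+|x|)^{\nu-1}I$. For $\delta,\eps\in(0,1)$ and $t\ne0$ let
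\[
\psi(x,t)=\ell^{1+\nu}P(x/\ell)+\eps\,t\,N^{1+\nu-d},\qquad\ell=\delta|t|^{1/d},
\]
and let $\psi(x,0)=|x|^{1+\nu}$. We have
\[
\partial_1^2\psi\ge c(|x|+\ell)^{\nu-1}-C\eps N^{\nu-1}\ge cN^{\nu-1}
\]
if $\eps$ is small. This choice of $\eps$ does not depend on $\delta$, because $|x|+\ell\le2N$.

The time derivative of the first term of $\psi$ vanishes for $|x|\ge\ell$. For $|x|<\ell$ its modulus is at most $C\ell^{1+\nu}/|t|\le C\delta^{1+\nu}N^{1+\nu-d}$. For the second term,
\[
\partial_t\big(tN^{1+\nu-d}\big)=N^{1+\nu-d}\Big(1-\frac{d-1-\nu}d\,\frac{|t|^{2/d}}{N^2}\Big)\ge\frac{1+\nu}d\,N^{1+\nu-d}.
\]
We fix $\delta$ so small that $\partial_t\psi\ge cN^{1+\nu-d}$. Now put
\[
u=\partial_1\psi,\qquad F=(\partial_t\psi)\,e_1,\qquad M=N^{\nu-1}.
\]
Then $M\ge c$ in $Q$, and $N^{1+\nu-d}=M^{\tilde p-1}$ and $N^\kappa=M^{\tilde p-q}$. For $t\ne0$, the functions $u$ and $F$ are smooth in $x$, and
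\begin{equation}\label{sizes}
cM\le|Du|,\qquad|Du|+N|D^2u|\le CM,\qquad|F|+N|DF|\le CM^{\tilde p-1},\qquad\langle F,Du\rangle\ge cM^{\tilde p}.
\end{equation}
The function $u$ is continuous with $|u|\le CN^\nu$, and $Du$ is unbounded near the origin. Since $M^{\tilde p}=N^{2\nu-d}$ is integrable, $Du\in L^{\tilde p}(Q)$ and $F\in L^{\tilde p'}(Q)$. As $\psi$ is absolutely continuous in $t$, we have $\partial_tu=\dive F$ in the sense of distributions. By Lemma~\ref{chain}, \eqref{ei} holds with equality.

\emph{Step 3: The vector field.}
Let
\[
\A_0(x,t,\xi)=\eps_0\Big[(1+|\xi|^2)^{\frac{\tilde p-2}2}+N^\kappa(1+|\xi|^2)^{\frac{q-2}2}\Big]\xi,\qquad G=F-\A_0(x,t,Du).
\]
By \eqref{sizes}, for small $\eps_0>0$ we have $\langle G,Du\rangle\ge cM^{\tilde p}$ and $|G|+N|DG|\le CM^{\tilde p-1}$. Define
\[
\A(x,t,\xi)=\A_0(x,t,\xi)+\frac{|\langle G,\xi\rangle|^{q-2}\langle G,\xi\rangle}{\langle G,Du\rangle^{q-1}}\,G ,
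\]
where $G$ and $Du$ are evaluated at $(x,t)$. Then $\A(x,t,Du)=F$, and $\A$ is the $\xi$-gradient of an even convex function of class $C^2$.

The part $\A_1$ of $\A$ that depends on $x$ satisfies
\[
|\A_1|+N|D_x\A_1|\le CN^\kappa(1+|\xi|)^{q-1}.
\]
This implies \eqref{gro} and \eqref{hol} with $b=C(1+N^{\kappa-s})$. Indeed, $N$ is $1$-Lipschitz in $x$. If $|x-y|\le\frac12\max\{N(x,t),N(y,t)\}$, we use the bound for $D_x\A_1$. Otherwise we use the bound for $\A_1$ at both points.

Next, let $\lambda=\frac{p-\tilde p}{q-\tilde p}\in[0,1)$, so that $\kappa\lambda=\omega$. The inequality $X+Y\ge X^{1-\lambda}Y^\lambda$ for $X,Y>0$ gives
\[
D_\xi\A\ge D_\xi\A_0\ge c\Big[(1+|\xi|^2)^{\frac{\tilde p-2}2}+N^\kappa(1+|\xi|^2)^{\frac{q-2}2}\Big]I\ge cN^\omega(1+|\xi|^2)^{\frac{p-2}2}I .
\]
Hence \eqref{mon} holds with $a=cN^\omega$, and \eqref{ab} follows from \eqref{param}. Since $a|Du|^p\le\langle F,Du\rangle\in L^1(Q)$, inequality \eqref{weight} gives $Du\in L^{p_\alpha}(Q)$. So $u$ is a bounded energy solution.

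Finally, let $\alpha=\beta=\infty$. Then $\omega=0$ and $|D_\xi\A|\le C(1+|\xi|)^{q-2}$, so \eqref{unif} holds. Moreover, $(1-\nu)q=s+d-2\nu<n+d$. Thus $Du\in L^q(Q)$, and $u$ is a weak solution.
\end{proof}

\end{document}
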